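\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mV}{\mathsf V}
\newcommand{\mE}{\mathsf E}
\newcommand{\mv}{\mathsf v}
\newcommand{\mr}{\mathsf r}
\newcommand{\me}{\mathsf e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The density of fully supported eigenfunctions]{On the density of fully supported eigenfunctions of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every orthonormal eigenbasis of a Schr\"odinger operator on a compact connected metric graph, a positive proportion of the eigenfunctions have full support.
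The topology and the edge lengths are arbitrary, the potential is integrable, and standard, $\delta$- and Dirichlet conditions are allowed.
This settles a conjecture of Hofmann, Kennedy, Mugnolo and Pl\"umer, and shows that the nodal count always satisfies $\limsup \nu_n/n=1$.
The proportion is bounded below in terms of the number $E$ of edges alone, and the best such bound is doubly exponentially small in $E$.
On trees, and on graphs with a Dirichlet vertex, we obtain simple eigenvalues, with proportions at least $(c/E)^E$ and $cE^{-1}3^{-E}$, respectively.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantum graph} is a Schr\"odinger operator on a finite network of intervals, coupled by conditions at the vertices.
Each edge carries an ordinary differential equation, but unique continuation does not pass through the vertices, and an eigenfunction may vanish on whole edges.

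This affects the number $\nu_n$ of nodal domains of the $n$-th eigenfunction.
On an interval $\nu_n=n$, whereas $\limsup\nu_n/n<1$ on planar domains by Pleijel's theorem~\cite{Pl}.
On a metric graph, $\nu_n/n$ is asymptotically the fraction of the total length that the eigenfunction occupies~\cite{HKMP}.
Hofmann, Kennedy, Mugnolo and Pl\"umer conjectured that the Laplacian always has an eigenbasis in which this fraction equals one infinitely often.
Pl\"umer and T\"aufer~\cite{PT} proved this for trees and for graphs with a Dirichlet vertex, and left open the case of graphs with cycles and standard conditions.

Theorem~\ref{thm:main} proves the conjecture for all graphs.
It applies to every eigenbasis and every integrable potential, and it gives a positive density, bounded below independently of the edge lengths.
Theorem~\ref{thm:optimal} shows that the doubly exponential order of this bound is correct.
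Theorem~\ref{thm:generic} gives much larger densities, together with simplicity of the eigenvalues, in the two cases treated in~\cite{PT}.

As in~\cite{PT,Ku21}, we use frequencies at which the phases of all edges nearly return to those of the ground state.
On a graph with cycles several eigenvalues cluster at such a frequency, and a secular function need not change sign.
Instead of following one eigenvalue, we expand an approximate eigenfunction in the given basis and select a member of the cluster with a large coefficient.
For graphs with a Dirichlet vertex we use a different mechanism: when the lengths are integers, the ground state has many Galois conjugates.

Section~\ref{sec:results} contains the setting and the results.
Section~\ref{sec:waves} describes eigenfunctions at high energy and treats trees.
Graphs with cycles, graphs with a Dirichlet vertex, and the examples follow in Sections~\ref{sec:cycles}, \ref{sec:Dirichlet} and~\ref{sec:examples}.

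\section{Preliminaries and main results}\label{sec:results}

Let $\cG$ be a compact connected metric graph with vertex set $\mV$ and edge set $\mE$; loops and parallel edges are allowed.
We identify each edge $\me$ with $[0,\ell_\me]$ and write $\ell=(\ell_\me)$, $E=|\mE|$ and $L=\sum_\me\ell_\me$.
Let $\mE_\mv$ be the set of edge ends at $\mv$, and let $\partial_\me\psi(\mv)$ be the derivative pointing into $\me$.
We consider $H=-\frac{\mathrm d^2}{\mathrm dx^2}+q$ with real $q\in L^1(\cG)$, and with the following conditions on $\mV=\mV_N\sqcup\mV_D$.
\begin{itemize}
\item \emph{$\delta$-coupling conditions} at $\mv\in\mV_N$: $\psi$ is continuous at $\mv$ and $\sum_{\me\in\mE_\mv}\partial_\me\psi(\mv)=\alpha_\mv\psi(\mv)$, where $\alpha_\mv\in\RR$. For $\alpha_\mv=0$ these are the \emph{standard conditions}.
\item \emph{Dirichlet conditions} at $\mv\in\mV_D$: $\psi(\mv)=0$.
\end{itemize}
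As in~\cite{PT}, Dirichlet vertices have degree one, so that they do not disconnect $\cG$.
We exclude the trivial case $\mV_N=\emptyset$.

An \emph{eigenbasis} is an orthonormal basis $(\psi_n)$ of real eigenfunctions with eigenvalues $\lambda_1\le\lambda_2\le\dots$.
For large $n$ we put $\omega_n=\sqrt{\lambda_n}$.
Interlacing with the operator that has Dirichlet conditions at all vertices gives Weyl's law $\omega_n\sim\pi n/L$, cf.~\cite{HKMP}.
An eigenfunction has \emph{full support} if it vanishes identically on no edge.
It is \emph{non-vanishing} if it is non-zero at every vertex of $\mV_N$, and \emph{generic} if in addition its eigenvalue is simple.
Non-vanishing eigenfunctions have full support.
The \emph{lower density} of the eigenfunctions with a given property is
\[
\liminf_{N\to\infty}\frac1N\,\#\{n\le N:\psi_n\text{ has the property}\},
\]
and the upper density is the corresponding $\limsup$.
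The letters $c,C$ denote positive absolute constants.

Conjecture~4.3 of~\cite{HKMP} asserts that the Laplacian with standard conditions has an eigenbasis containing infinitely many fully supported functions.
For commensurable edge lengths one can put a cosine wave on every edge~\cite{HKMP}.
For generic or rationally independent lengths, generic eigenfunctions are abundant~\cite{BL,ABB,Al}.
For arbitrary lengths, the strongest results we know are those of~\cite{PT} and of Kurasov~\cite{Ku21}: the Laplacian has infinitely many generic eigenfunctions if $\cG$ is a tree or $\mV_D\neq\emptyset$.
The paper~\cite{PT} also treats $\delta$-couplings and edgewise constant potentials.
Our first result needs no assumption on the graph.

\begin{theorem}\label{thm:main}
For every $\cG$ and $H$ as above and every eigenbasis of $H$, the non-vanishing eigenfunctions have lower density at least
\[
\max\Big\{(2E)^{-C\,2^E},\ \prod_{\me\in\mE}\frac{c}{E^3}\sqrt{\frac{\ell_\me}{L}}\Big\}.
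\]
\end{theorem}

By Sturm--Liouville theory, $\psi_n$ has $\omega_n\ell_\me/\pi+O(1)$ zeros on each edge on which it is not identically zero.
Hence $\limsup\nu_n/n=1$ for every eigenbasis, and $\nu_n/n\to1$ along a set of indices of positive lower density.

Both bounds in Theorem~\ref{thm:main} have the right order, even if one asks only for full support.

\begin{theorem}\label{thm:optimal}
For every $m\ge5$ there are a graph $\cG$ and an eigenbasis of its Laplacian with standard conditions such that the fully supported eigenfunctions have upper density at most
\begin{enumerate}[(a)]
\item $2^{-(3/2)^{m-1}}$, where $\cG$ has $16m-4$ edges;
\item $(3/(2m))^{m/2}$, where $\cG$ has $12m$ edges, all of length between $1/3$ and $1$.
\end{enumerate}
\end{theorem}

Let $\delta(E)$ be the infimum of the lower density of fully supported eigenfunctions over all graphs with $E$ edges, all $H$ and all eigenbases.
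Bisecting edges lets the examples cover all large $E$, so
\[
\delta(E)=\exp\big(-e^{\Theta(E)}\big).
\]
If the edge lengths may differ by a factor of at most $6$, the infimum is $\exp(-\Theta(E\log E))$.

One cannot ask for simple eigenvalues in Theorem~\ref{thm:main}, as the circle shows.
In the setting of~\cite{PT,Ku21} one can.

\begin{theorem}\label{thm:generic}
The generic eigenfunctions of $H$ have lower density at least
\begin{enumerate}[(a)]
\item $(c/E)^E$ if $\cG$ is a tree and $\mV_D=\emptyset$;
\item $c\,E^{-1}3^{-E}$ if $\mV_D\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
On $[0,1]$ with additional vertices at $2^{-1},\dots,2^{-(E-1)}$, the function $\cos(n\pi x)$ is generic exactly when $2^{E-1}$ divides $n$.
So (a) is optimal up to a factor $\log E$ in the exponent.
We do not know whether this factor can be removed, or whether (b) is of the right order.
Theorem~\ref{thm:optimal} uses an unfavourable choice of basis in degenerate eigenspaces, and we do not determine the best bound when the basis may be chosen favourably.
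\end{remark}

\section{Eigenfunctions at high energy and an application to trees}\label{sec:waves}

In Sections~\ref{sec:waves}--\ref{sec:Dirichlet} we rescale $\cG$ so that $L=1$.
Error terms $O(\cdot)$ and $o(\cdot)$ may depend on $\cG$ and $H$.

The closure $T$ of $\RR\ell$ in $(\RR/2\pi\ZZ)^\mE$ is a torus.
Let $\mu$ be its Haar probability measure.
For $y^*\in T$ and $0<r_\me\le1$ we have
\begin{equation}\label{eq:box}
\mu\{y\in T:|y_\me-y_\me^*|<r_\me\text{ for all }\me\}\ge\prod_\me\frac{r_\me}{2\pi}.
\end{equation}
Indeed, by averaging, some translate of the open box with side lengths $r_\me$ has at least this $\mu$-measure.
Now subtract one of its points in $T$ and add $y^*$.

We shall use the following \emph{counting principle}.
Let $O\subset T$ be open, and suppose that for every large $\omega$ with $\omega\ell\in O$ some $\psi_n$ with $|\omega_n-\omega|\le\tau$ has a given property.
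Then the eigenfunctions with that property have lower density at least $\mu(O)/\tau$.
To see this, note that by the Kronecker--Weyl theorem such $\omega$ fill a subset of $[0,R]$ of measure at least $(\mu(O)-o(1))R$.
Each $\omega_n$ accounts for measure at most $2\tau$, and there are $(1+o(1))R/\pi$ frequencies below $R$.

A \emph{wave} is a family $f=(f_\me)$ of functions $f_\me(s)=a_\me\cos s+b_\me\sin s$ with real coefficients.
We put
\[
|f_\me|^2=a_\me^2+b_\me^2,\qquad\|f\|_\ell^2=\frac12\sum_\me\ell_\me|f_\me|^2,
\]
and write $\langle\cdot,\cdot\rangle_\ell$ for the associated inner product.
Let $f^\omega\in L^2(\cG)$ be the function equal to $f_\me(\omega s)$ on $\me$.

Given $x\in\RR^\mE$, assign the value $f_\me(0)$ and the derivative $f_\me'(0)$ to the initial vertex of $\me$, and $f_\me(x_\me)$ and $-f_\me'(x_\me)$ to its terminal vertex.
Let $K(x)$ be the space of waves for which these data satisfy standard conditions on $\mV_N$ and Dirichlet conditions on $\mV_D$.
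It depends only on $x$ modulo $2\pi$.
We call $x$ \emph{generic} if $K(x)$ is spanned by one wave that is non-zero on all of $\mV_N$.

\begin{lemma}\label{lem:waves}
\begin{enumerate}[(i)]
\item For waves $f,g$ we have $\|f^\omega-f^{\omega'}\|\le|\omega-\omega'|\,\|f\|_\ell$ and
$\langle f^\omega,g^\omega\rangle=\langle f,g\rangle_\ell+O(\|f\|_\ell\|g\|_\ell/\omega)$.
\item Let $\psi$ be a normalized eigenfunction with large eigenvalue $\omega^2$, and let its wave $f$ be given by $a_\me=\psi_\me(0)$, $b_\me=\psi_\me'(0)/\omega$.
Then $\psi=f^\omega+O(1/\omega)$ and $\psi'=(f^\omega)'+O(1)$ uniformly on $\cG$.
If $\omega\to\infty$ and $\omega\ell\to x$ in $T$, every limit point of these waves is a unit vector in $K(x)$.
\item There is $n_0$ such that $|\psi_n|$ and $|\psi_n'|/\omega_n$ are at most $2/\sqrt{\ell_\me}$ on $\me$ for $n\ge n_0$, and such that every interval of length one contains at most $4E$ of the $\omega_n$ with $n\ge n_0$.
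\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a direct computation using $\ell_\me\le1$.
For (ii), the equation
\[
\psi_\me(s)=f_\me(\omega s)+\frac1\omega\int_0^s\sin(\omega(s-r))\,q(r)\psi_\me(r)\,\mathrm dr
\]
gives errors $O(|f_\me|/\omega)$ in $\psi_\me$ and $O(|f_\me|)$ in $\psi'_\me$.
By (i), $\|f\|_\ell\to1$.
Hence $f$ satisfies the conditions defining $K(\omega\ell)$ up to $O(1/\omega)$, which proves (ii) and the first claim of (iii).

If $\omega$ is large and $|\omega_n-\omega|\le1/2$, then $\psi_n$ has distance at most $1/2+o(1)$ from the $2E$-dimensional space of all $g^\omega$.
Its projection to that space thus has squared norm at least $1/2$.
By Bessel's inequality there are at most $4E$ such $n$.
\end{proof}

Let $u=g^\omega$, and let $\gamma_\mv$ be real numbers that vanish on $\mV_D$.
Suppose that $g$ and $\gamma$ stay bounded as $\omega\to\infty$.
Green's formula and the vertex conditions of $\psi_n$ give, uniformly in $n\ge n_0$,
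\begin{equation}\label{eq:Green}
(\omega_n^2-\omega^2)\langle u,\psi_n\rangle
=\sum_{\mv\in\mV}\sum_{\me\in\mE_\mv}\partial_\me\psi_n(\mv)\big(u_\me(\mv)-\gamma_\mv\big)
-\sum_{\mv\in\mV_N}\psi_n(\mv)\sum_{\me\in\mE_\mv}\partial_\me u(\mv)+O(1).
\end{equation}
The term $O(1)$ is $\int qu\psi_n+\sum_{\mv\in\mV_N}\alpha_\mv\gamma_\mv\psi_n(\mv)$.

\begin{lemma}\label{lem:quasimode}
Suppose that $|\omega_n-\omega|\,|\langle u,\psi_n\rangle|\le\rho$ for all $n\ge n_0$. Then, as $\omega\to\infty$, uniformly in $0<\tau\le1/2$,
\[
\sum_{|\omega_n-\omega|\le\tau}\langle u,\psi_n\rangle^2\ge\|g\|_\ell^2-16E\rho^2/\tau^2-o(1).
\]
\end{lemma}

\begin{proof}
Apply Parseval's identity.
The terms with $n<n_0$ tend to zero by the Riemann--Lebesgue lemma.
By Lemma~\ref{lem:waves}(iii), the other omitted terms add up to at most $8E\rho^2\sum_{j\ge0}(\tau+j)^{-2}\le16E\rho^2/\tau^2$.
\end{proof}

\begin{lemma}\label{lem:transfer}
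Let $B\subset T$ be compact and $\tau>0$.
Suppose that for every $y\in B$ there is $|t|\le\tau$ such that $y+t\ell$ is generic.
Then the generic eigenfunctions of $H$ have lower density at least $\mu(B)/(2\tau)$.
\end{lemma}

\begin{proof}
Let $\omega\to\infty$ along a sequence with $\omega\ell\to y\in B$.
Choose $t$ as above and a unit vector $g\in K(y+t\ell)$.
Apply \eqref{eq:Green} to $g^{\omega+t}$, with $\gamma_\mv=g(\mv)$.
Its right-hand side is $o(1)(\omega_n+\omega)$, so Lemma~\ref{lem:quasimode} applies with $\rho=o(1)$.
It provides eigenfrequencies $\omega_n=\omega+t+o(1)$.

By Lemma~\ref{lem:waves}(ii), the waves of normalized eigenfunctions for these frequencies accumulate only at $\pm g$.
So these eigenfunctions are eventually non-vanishing, and no two with the same frequency can be orthogonal.
They are therefore generic.

By compactness, $B$ has an open neighbourhood $O$ such that every large $\omega$ with $\omega\ell\in O$ lies within $2\tau$ of the frequency of a generic eigenfunction.
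The counting principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(a)]
Orient the edges away from a root $\mr$, and let $\|x\|_1\le1/4$.
Consider a wave $f$ that satisfies the conditions defining $K(x)$, except possibly the derivative condition at $\mr$.
Put $A=\max_\me|f_\me|$.
Between $0$ and $x_\me$, both $f_\me$ and $f_\me'$ change by at most $A|x_\me|$.
Summing from the root and from the leaves, respectively, gives
\[
|f_\me(s)-f(\mr)|\le A\|x\|_1\quad(s\text{ between }0\text{ and }x_\me),\qquad|b_\me|\le A\|x\|_1.
\]
Hence $A\le|f(\mr)|+A/2$, that is, $A\le2|f(\mr)|$.

The square linear system obtained by prescribing $f(\mr)=1$ therefore has a unique solution.
It depends continuously on $x$ and satisfies $|f_\me(s)-1|\le1/2$ in the above range.
The sum of its derivatives at $\mr$ is $M(x)=\sum_\me\int_0^{x_\me}f_\me$, so $|M(x)-\sum_\me x_\me|\le1/8$.
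Every zero of $M$ is a generic point.

If $\|y\|_1\le1/20$, then $t\mapsto M(y+t\ell)$ changes sign on $[-1/5,1/5]$.
Now apply Lemma~\ref{lem:transfer} and \eqref{eq:box} with $r_\me=1/(20E)$.
\end{proof}

\section{Metric graphs with cycles}\label{sec:cycles}

In this section $\mV_D=\emptyset$ and the topology is arbitrary.
A normalized eigenfunction can be very large on a short cycle, so short edges need separate treatment.
We shall keep their phases positive, which makes the following estimate available.

\begin{lemma}\label{lem:small}
Let $\phi$ be a real continuous function on a connected metric graph of total length $\sigma\le1/2$, with $-\phi''=\phi$ on every edge.
For a vertex $\mr$ put $J=\sum_{\mv\ne\mr}|\sum_{\me\in\mE_\mv}\partial_\me\phi(\mv)|$.
Then $\|\phi'\|_\infty\le2(\sigma|\phi(\mr)|+J)$.
\end{lemma}

\begin{proof}
Let $h$ be neither a critical value of $\phi$ nor its value at a vertex.
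Integrate $\phi''$ over whichever of $\{\phi>h\}$ and $\{\phi<h\}$ does not contain $\mr$.
The boundary terms on $\{\phi=h\}$ all have the same sign, so
\[
\sum_{\phi(s)=h}|\phi'(s)|\le\sigma\|\phi\|_\infty+J.
\]
Only finitely many $h$ were excluded, so by continuity $\|\phi'\|_\infty\le\sigma\|\phi\|_\infty+J$.
Now use $\|\phi\|_\infty\le|\phi(\mr)|+\sigma\|\phi'\|_\infty$.
\end{proof}

Put $\tau=10^{-3}E^{-3/2}$ and $\eta=\tau^2$.
We call $y\in\RR^\mE$ \emph{admissible} if $\mE$ can be split into a non-empty set of \emph{long} edges, of minimal length $\theta$, and a possibly empty set of \emph{short} edges, such that
\[
|y_\me|\le\eta\sqrt{\ell_\me}\quad\text{for long }\me,\qquad\ell_\me\le y_\me\le\eta\sqrt\theta\quad\text{for short }\me.
\]

\begin{proposition}\label{prop:cluster}
If $\omega$ is large enough and $\omega\ell$ is congruent modulo $2\pi$ to an admissible vector, then some $\psi_n$ with $|\omega_n-\omega|\le\tau$ is non-vanishing.
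\end{proposition}

\begin{proof}
Suppose that this fails along a sequence $\omega\to\infty$.
We may assume that the splitting is fixed.
Write $y$ for the admissible vector and put $\sigma=\sum_{\me\text{ short}}y_\me\le E\eta\sqrt\theta$.
In each connected component of the subgraph formed by the short edges, choose a root that is incident to a long edge.

\emph{Step 1: an approximate eigenfunction.}
Give each short edge the length $y_\me$.
On each component let $\phi$ be the continuous solution of $-\phi''=\phi$ that equals $1$ at the root and satisfies standard conditions, within the component, at the other vertices.
This is a square linear system, and it is uniquely solvable by Lemma~\ref{lem:small}.
That lemma also gives $|\phi'|\le2\sigma$ and $|\phi-1|\le2\sigma^2$.
The sum of the derivatives at a root is the integral of $\phi$ over its component.
So the absolute values of these sums add up to at most $2\sigma$.

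Define a wave by $g_\me=\phi_\me$ on short edges and $g_\me(s)=\cos s$ on long edges.
Then $|g_\me|\le2$ and $(1-\sigma)/2\le\|g\|_\ell^2\le2$.
In \eqref{eq:Green} take $u=g^\omega$, with $\gamma_\mv=\phi(\mv)$ where $\phi$ is defined and $\gamma_\mv=1$ elsewhere.

Only the ends of long edges contribute to the first sum, and there
\[
|u_\me(\mv)-\gamma_\mv|\le|y_\me|+2\sigma^2\le3\eta\sqrt{\ell_\me}.
\]
By Lemma~\ref{lem:waves}(iii), this sum is at most $12E\eta\,\omega_n$ in absolute value.
In the second sum, the long edges contribute at most $2E\eta\,\omega$.
The roots contribute at most $2\sigma\omega\cdot2/\sqrt\theta\le4E\eta\,\omega$.

Thus Lemma~\ref{lem:quasimode} applies with $\rho=13E\eta$, and $16E\rho^2/\tau^2<0.003$.
The sum in that lemma is therefore at least $1/4$, and it has at most $4E$ terms.
So there is $n$ with
\[
|\omega_n-\omega|\le\tau,\qquad|\langle u,\psi_n\rangle|\ge\frac1{4\sqrt E}.
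\]
By assumption, $\psi_n$ vanishes at some vertex.

\emph{Step 2: passing to the limit.}
Along a subsequence, $y$, $g$, $t=\omega_n-\omega$ and the wave $f$ of $\psi_n$ all converge.
We denote the limits by the same letters and put $x=y+t\ell$.
By Lemma~\ref{lem:waves}, $f$ is a unit vector in $K(x)$ that vanishes at a vertex, and
\begin{equation}\label{eq:overlap}
|\langle f,g\rangle_\ell|\ge\frac1{4\sqrt E}-2\tau.
\end{equation}

\emph{Step 3: $f$ is almost constant on the vertices.}
On a long edge, $|f_\me|\le2/\sqrt{\ell_\me}$ and $|x_\me|\le2\tau\sqrt{\ell_\me}$.
So the values of $f$ at its two ends differ by at most $4\tau$.

On a short edge, $0<x_\me\le2y_\me$.
Hence Lemma~\ref{lem:small} applies to $f$ on each short component, now with lengths $x_\me$.
The value at the root is at most $2/\sqrt\theta$ in absolute value.
Also $J\le4E/\sqrt\theta$, because the derivative sums are balanced by the long edges.
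Thus $|f'|\le10E/\sqrt\theta$ on the component, and $f$ changes by at most $20E\eta\le4\tau$ across a short edge.

Since $f$ vanishes at one vertex, $|f(\mv)|\le4E\tau$ at all vertices.
The long edges therefore contribute at most $2E\tau$ to $\langle f,g\rangle_\ell$.
The short edges have total length at most $\sigma$ in $\cG$, so by Cauchy--Schwarz they contribute at most $\sqrt{2\sigma}\le2E\tau$.
This contradicts \eqref{eq:overlap}, since $6E\tau=0.006/\sqrt E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\mV_D=\emptyset$]
By Proposition~\ref{prop:cluster} and the counting principle, the lower density is at least $\mu(O)$ for every open set $O\subset T$ of admissible points.
Declaring all edges long, and using \eqref{eq:box} with $y^*=0$ and $r_\me=\eta\sqrt{\ell_\me}$, gives the second bound.
The first follows from \eqref{eq:box} and Lemma~\ref{lem:admissible} in the appendix.
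\end{proof}

\section{Metric graphs with a Dirichlet vertex}\label{sec:Dirichlet}

Let $\mV_D\neq\emptyset$.
We prove Theorem~\ref{thm:generic}(b), which after adjusting the constants also gives the remaining case of Theorem~\ref{thm:main}.

We use the scattering description of $K(x)$ from~\cite{KS}.
Each edge $\me$ gives two directed bonds $\beta,\bar\beta$; let $o(\beta)$ be the origin of $\beta$.
Write $f_\me(s)=h_\beta e^{is}+h_{\bar\beta}e^{i(x_\me-s)}$ and $z_\me=e^{ix_\me}$.
Let $Z$ be the diagonal matrix with entry $z_\me$ on both bonds of $\me$.
Then the complexification of $K(x)$ is $\ker(I-SZ)$, where $S$ is real orthogonal.
Up to a permutation of its columns, $S$ is block diagonal, with a block $\frac2{\deg\mv}\mathbf 1\mathbf 1^{\top}-I$ for each $\mv\in\mV_N$ and a block $(-1)$ for each $\mv\in\mV_D$.
At $\mv\in\mV_N$ we have $f(\mv)=\frac2{\deg\mv}\sum_{o(\beta)=\mv}h_\beta$.

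Put $D=\prod_\mv\deg\mv\le4^E$ and
\[
P(z)=D\det(I-SZ).
\]
Each block of $S$ is a perturbation of $-I$ of rank at most one, so all minors of $S$ lie in $D^{-1}\ZZ$.
They have modulus at most one.
Hence $P$ has integer coefficients whose absolute values add up to at most $16^E$.
It has degree two in each variable.

\subsection{Integer lengths}
Fix $k\in\NN^\mE$, put $N=\sum_\me k_\me$, and write $\xi^k=(\xi^{k_\me})_\me$.
Since $S$ is orthogonal, all zeros of $\xi\mapsto P(\xi^k)$ lie on the unit circle.

Let $\kappa^2>0$ be the lowest eigenvalue of the Laplacian with edge lengths $k$ and with standard conditions on $\mV_N$.
It is simple, and its eigenfunction vanishes only on $\mV_D$ by~\cite{Ku19}.
So $\kappa k$ is generic.
A test function on the longest edge gives $\kappa\le\pi E/N$.

Put $\zeta=e^{i\kappa}$.
Choose a column of the adjugate of $I-SZ$ that is non-zero at $z=\zeta^k$.
For $\mv\in\mV_N$ let $Q_\mv(z)$ be the sum of its entries over the bonds with origin $\mv$, and put $Q=\prod_\mv Q_\mv$.
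Each $Q_\mv$ has rational coefficients and degree at most two in each variable.
If $P(e^{ix})=0\neq Q(e^{ix})$, then this column spans the kernel and $x$ is generic.
Moreover $P(\zeta^k)=0\ne Q(\zeta^k)$.

\begin{proposition}\label{prop:Galois}
At least $cN/(E3^E)$ numbers $\xi$ satisfy $P(\xi^k)=0\neq Q(\xi^k)$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\zeta$ is not a root of unity.}
Every Galois conjugate of $\zeta$ is such a number $\xi$, so it suffices to bound the degree $d$ of $\zeta$ from below.
We adapt Lenstra's gap argument for lacunary polynomials~\cite{Le}.
All conjugates have modulus one, so by Kronecker's theorem $\zeta$ is not an algebraic integer.
Thus $(\zeta)=\mathfrak a\mathfrak b^{-1}$ with coprime integral ideals of $\mathbb Q(\zeta)$ that have the same norm, and this norm is at least $2$.

Number the edges so that $k_1\le\dots\le k_E$, and put $N_j=k_1+\dots+k_j$.
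For $0\le j<E$ write
\[
P(\xi^k)=R_0(\xi)+\xi^{k_{j+1}}R_1(\xi),\qquad R_0(\xi)=P(\xi^{k_1},\dots,\xi^{k_j},0,\dots,0).
\]
Here $R_0,R_1\in\ZZ[\xi]$ and $\deg R_0\le2N_j$.

We claim that $R_0(\zeta)\neq0$.
Otherwise $h=SZ'h$ for some $h\ne0$, where $Z'$ is obtained from $Z$ at $z=\zeta^k$ by replacing the entries of the edges $j+1,\dots,E$ by zero.
Then $\|h\|=\|Z'h\|$, so $h$ vanishes on those edges and $h=SZh$.
This is impossible because $\kappa k$ is generic.

So $R_0(\zeta)\mathfrak b^{2N_j}$ is a non-zero integral ideal.
It is divisible by $\mathfrak a^{k_{j+1}}$, since $R_0(\zeta)=-\zeta^{k_{j+1}}R_1(\zeta)$.
Every conjugate of $R_0(\zeta)$ has modulus at most $16^E$.
Taking norms gives $2^{k_{j+1}-2N_j}\le16^{Ed}$, that is,
\[
N_{j+1}\le3N_j+4Ed.
\]
Hence $N\le2E\,3^Ed$.

\emph{Case 2: $\zeta$ is a root of unity.}
Its order $n$ is at least $2\pi/\kappa\ge2N/E$.
We use Mann's theorem~\cite{Ma}: if a sum of $M$ roots of unity with non-zero rational coefficients vanishes, and no non-empty proper subsum vanishes, then the order of each quotient of two of these roots divides the product of the primes $p\le M$.

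All exponents in $P(\xi^k)$ and in the $Q_\mv(\xi^k)$ lie in one set $\Lambda$ with $|\Lambda|\le3^E$.
Call a prime \emph{small} if it is at most $3^E$.
For a root of unity $\xi$, call $\lambda,\lambda'\in\Lambda$ equivalent if the order of $\xi^{\lambda-\lambda'}$ has only small prime factors.
By Mann's theorem, a rational polynomial with exponents in $\Lambda$ vanishes at $\xi$ if and only if its partial sum over each equivalence class does.

For every pair that is inequivalent for $\zeta$, select a prime that is not small and divides the order of $\zeta^{\lambda-\lambda'}$.
Let $\mathcal P$ consist of these primes and the small prime divisors of $n$.
Then $|\mathcal P|\le9^E+3^E$, and every member of $\mathcal P$ divides $n$.

If $a$ is divisible by no prime in $\mathcal P$, then $\zeta^a$ and $\zeta$ define the same classes.
After one monomial is divided out of each partial sum, the sums at $\zeta^a$ are Galois conjugates of those at $\zeta$.
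Thus $\xi=\zeta^a$ has the required property.
By Mertens' theorem, the number of such $a$ modulo $n$ is
\[
n\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)\ge\frac{cn}{E}\ge\frac{cN}{E^2}.\qedhere
\]
\end{proof}

\subsection{Arbitrary lengths}
We pass from integer to real lengths by means of the flux measure on the secular manifold, introduced in~\cite{BG} and developed in~\cite{CdV}.

\begin{proof}[Proof of Theorem~\ref{thm:generic}(b)]
The tangent space $W$ of $T$ is a rational subspace containing $\ell$.
So we can choose $k\in W\cap\NN^\mE$ with $k_\me\le2N\ell_\me$ for all $\me$.
Let $X$ be the set of generic points of $T$.

Near a point of $X$, the simple eigenvalue $1$ of $SZ$ continues analytically as $e^{i\vartheta(x)}$.
For a unit eigenvector $h$ we have $\partial\vartheta/\partial x_\me=|h_\beta|^2+|h_{\bar\beta}|^2\ge0$.
Locally $X=T\cap\{\vartheta=0\}$.
Hence $X$ is a smooth hypersurface in $T$, transversal to every $w\in W$ with positive entries.

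With $\mathbf n$ its unit normal and $A$ its surface measure, put
\[
\Phi_w(X')=\frac1{\operatorname{vol}T}\int_{X'}|w\cdot\mathbf n|\,\mathrm dA\qquad(X'\subset X).
\]
Since $\nabla\vartheta$ has non-negative entries, $\Phi_k\le2N\Phi_\ell$.
The area formula gives
\begin{equation}\label{eq:area}
2\pi\,\Phi_k(X)=\int_T\#\{s\in[0,2\pi):y+sk\in X\}\,\mathrm d\mu(y).
\end{equation}

For $y\in T$ put $p_y(\xi)=P((e^{iy_\me}\xi^{k_\me})_\me)$, and define $q_y$ from $Q$ in the same way.
The polynomial $p_y$ has degree $2N$ and all its zeros lie on the unit circle.
Let $C_y$ be its companion matrix.
The rank of $q_y(C_y)^{2N}$ is the number of zeros of $p_y$, with multiplicity, at which $q_y\ne0$.
These zeros correspond to points of $X$, and they are simple because $k\cdot\nabla\vartheta>0$.

The matrix $q_y(C_y)^{2N}$ is real-analytic on the connected manifold $T$.
So its rank is almost everywhere at least its rank at $y=0$.
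Proposition~\ref{prop:Galois} and \eqref{eq:area} now yield $\Phi_\ell(X)\ge c/(E3^E)$.

Choose a compact set $X'\subset X$ with $\Phi_\ell(X')\ge c/(2E3^E)$.
By transversality, $(x,t)\mapsto x+t\ell$ is injective on $X'\times[-\tau,\tau]$ for small $\tau$.
Its image $B$ has measure $2\tau\Phi_\ell(X')$, and Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\section{Metric graphs with few fully supported eigenfunctions}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\emph{The graphs.}
We attach $m$ \emph{petals}, numbered $j=0,\dots,m-1$, to a central vertex.
Petal $j$ depends on parameters $0<a_j<\varepsilon_j\le1$.
It carries an arc-length coordinate $t\in[0,2]$, where both $t=0$ and $t=2$ are the centre.
Between $t=0$ and $t=2\varepsilon_j$ it consists of two \emph{arms}, which meet only at their ends.
Each arm is a chain of three double edges, with inner vertices at $t=a_j$ and $t=a_j+\varepsilon_j$.
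If $\varepsilon_j<1$, four parallel edges lead from $t=2\varepsilon_j$ to $t=2$.
Thus a petal has $12$ or $16$ edges and four strands throughout.
At each of its vertices, as many edges arrive as leave.

\emph{The spectrum.}
Let $\mathcal R$ be the space of functions that on each petal depend only on $|1-t|$.
The orthogonal projection $\Pi$ onto $\mathcal R$ averages over the strands and over $t\mapsto2-t$.
It preserves the domain of the Laplacian and commutes with it.
For $\psi$ in the domain, $\psi-\Pi\psi$ vanishes at the centre, and its derivatives there add up to zero within each petal.
So the Laplacian is the direct sum of its part in $\mathcal R$ and of $m$ operators acting on single petals.
Eigenfunctions of the latter do not have full support.

The part in $\mathcal R$ is the Laplacian of a star with $m$ edges of length one.
Its eigenfunctions are $u=\cos(n\pi t)$ for $n\ge0$ and, for $\omega\in\pi/2+\pi\NN_0$, the functions equal to $\gamma_j\sin(\omega t)$ on petal $j$ with $\sum_j\gamma_j=0$.

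The space $\{\sum_j\gamma_j=0\}$ has an orthogonal basis in which every vector has a zero entry.
Indeed, let
\[
\gamma=\Big(1,1,1,1,-\tfrac4{m-4},\dots,-\tfrac4{m-4}\Big),\qquad\gamma'=(1,-1,b,-b,0,\dots,0),
\]
with $b$ chosen so that $|\gamma'|=|\gamma|$.
Take $\gamma\pm\gamma'$, and complete the basis by vectors supported either in the first four coordinates or in the others.
It remains to consider the frequencies $\omega=n\pi$.
At each of them we may choose a basis with at most one fully supported member.

\emph{Removing that member.}
Let $n\ge1$, so that $\|u\|^2=4m$.
Suppose that for some $j$
\begin{equation}\label{eq:kill}
n\varepsilon_j\in\NN\qquad\text{and}\qquad\sin^2(\omega a_j)\ge\frac{3\varepsilon_j}{2m}.
\end{equation}
Let $\chi$ equal $\sin(\omega t)$ on the first arm of petal $j$ and $-\sin(\omega t)$ on the second.
For $i=1,2$ let $\chi_i$ equal $\pm\sin(\omega(t-a_j))$ on the two middle edges of arm $i$.
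Extended by zero, these are mutually orthogonal eigenfunctions in $\mathcal R^\perp$, with squared norms $4\varepsilon_j,\varepsilon_j,\varepsilon_j$.
Put
\[
w_0=-\cot(\omega a_j)\,\chi+\frac{\chi_1-\chi_2}{\sin(\omega a_j)}.
\]
Since
\[
\cos(\omega t)-\cot(\omega a_j)\sin(\omega t)=-\frac{\sin(\omega(t-a_j))}{\sin(\omega a_j)},
\]
the function $u+w_0$ vanishes on a middle edge of the first arm, and $u-w_0$ on a middle edge of the second.

By \eqref{eq:kill}, $\|w_0\|^2\le6\varepsilon_j/\sin^2(\omega a_j)\le\|u\|^2$.
Adding a multiple of $\sin(\omega t)$ on one other petal, we obtain an eigenfunction $w\in\mathcal R^\perp$ with $\|w\|=\|u\|$.
Then $u+w$ and $u-w$ are orthogonal, and each vanishes on an edge.
They can be completed to an orthogonal basis of the eigenspace by functions supported on these two petals or on a single petal.
No member of this basis has full support.

By Weyl's law, the upper density in question is now at most the upper density of the set of $n$ for which \eqref{eq:kill} fails for every $j$.

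\emph{Choice of parameters.}
For (a), let $N_0=1$ and $N_{j+1}=N_j\lfloor2\sqrt{N_j}\rfloor$, and put $\varepsilon_j=1/N_j$ and $a_j=1/N_{j+1}$.
If $N_m\nmid n$, there is $j<m$ with $N_j\mid n$ and $N_{j+1}\nmid n$.
Then
\[
|\sin(n\pi a_j)|\ge\sin(\pi N_j/N_{j+1})\ge2N_j/N_{j+1}\ge\sqrt{\varepsilon_j},
\]
so \eqref{eq:kill} holds.
The density is thus at most $1/N_m$.
Finally, $N_1=2$ and $N_{j+1}\ge N_j^{3/2}$ give $N_m\ge2^{(3/2)^{m-1}}$.

For (b), let all $\varepsilon_j=1$, and choose $a_j\in(1/3,2/3)$ so that $1,a_0,\dots,a_{m-1}$ are rationally independent.
By equidistribution, \eqref{eq:kill} fails for every $j$ on a set of density
\[
\Big(\frac2\pi\arcsin\sqrt{\frac3{2m}}\Big)^m\le\Big(\frac3{2m}\Big)^{m/2}.\qedhere
\]
\end{proof}

\appendix
\section{Two lemmas on Diophantine approximation}

Phases are understood modulo $2\pi$.
We use Dirichlet's pigeonhole principle in the following form: for real numbers $x_j$ and $0<r_j\le1$ there is an integer $1\le p\le\prod_j(8/r_j)$ with $px_j\in[-r_j,r_j]$ for all $j$.

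\begin{lemma}\label{lem:cone}
Let $\ell_1\ge\dots\ge\ell_s>0$ and $0<\varepsilon\le1$.
There is $\omega$ with $\omega\ell_i\in[(\varepsilon/64)^{2^{i-1}},\varepsilon]$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being empty.
Let $\omega'$ be given by the statement for $\ell_2,\dots,\ell_s$ and $\varepsilon^2/64$.
Choose $1\le p\le32/\varepsilon$ with $p\omega'\ell_1\in[-\varepsilon/4,\varepsilon/4]$.
For $i\ge2$ we have $p\omega'\ell_i\in[(\varepsilon/64)^{2^{i-1}},\varepsilon/2]$.
Then $\omega=p\omega'+\varepsilon/(2\ell_1)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $L=1$.
The admissible vectors of Section~\ref{sec:cycles} contain a box $\{|y_\me-y_\me^*|<r_\me\}$ with $y^*\in\RR\ell+2\pi\ZZ^\mE$ and $\prod_\me(r_\me/2\pi)\ge(2E)^{-C2^E}$.
\end{lemma}

\begin{proof}
Number the edges so that $\ell_1\ge\dots\ge\ell_E$.
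Put $\kappa=\eta/32$ and $\Pi_j=\prod_{i\le j}\kappa\sqrt{\ell_i}$.
Let $m$ be the first index with $\ell_{m+1}\le\Pi_m^2$, or $m=E$ if there is none.
For $j<m$ we have $\kappa\Pi_{j+1}\ge(\kappa\Pi_j)^2$, and $\kappa\Pi_1\ge\kappa^2/\sqrt E$.
Hence
\begin{equation}\label{eq:Pi}
\Pi_m\ge(2E)^{-C2^m}.
\end{equation}
Declare the edges $j\le m$ long, and for them put $r_j=\eta\sqrt{\ell_j}/4$.
Thus $\prod_{j\le m}(r_j/8)=\Pi_m$.
If $m=E$, take $y^*=0$.

Otherwise, apply Lemma~\ref{lem:cone} to $\ell_{m+1},\dots,\ell_E$ with $\varepsilon=\Pi_m^2$.
This gives $\omega$ with $\omega\ell_j\in[r_j,\Pi_m^2]$ for $j>m$, where $r_j=(\Pi_m^2/64)^{2^{j-m-1}}$.
Choose integers $1\le p,p'\le1/\Pi_m$ such that $p\ell_j$ and $p'\omega\ell_j$ lie in $[-r_j,r_j]$ for all $j\le m$.
Then $(p+p'\omega)\ell$ has a representative $y^*$ with
\[
|y_j^*|\le2r_j\quad(j\le m),\qquad\ell_j+r_j\le y_j^*\le2\Pi_m\quad(j>m).
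\]
Since $3\Pi_m\le\eta\sqrt{\ell_m}$, the box with centre $y^*$ and radii $r_j$ consists of admissible vectors.
Finally,
\[
\prod_j\frac{r_j}{2\pi}\ge\Pi_m\,(2\pi)^{-E}\Big(\frac{\Pi_m^2}{64}\Big)^{2^{E-m}},
\]
and the claim follows from \eqref{eq:Pi} after enlarging $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} L.~Alon, \emph{Generic Laplacian eigenfunctions on metric graphs}, J. Anal. Math. 152 (2024), 729--775.

\bibitem{ABB} L.~Alon, R.~Band and G.~Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. 362 (2018), 909--948.

\bibitem{BG} F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Stat. Phys. 101 (2000), 283--319.

\bibitem{BL} G.~Berkolaiko and W.~Liu, \emph{Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph}, J. Math. Anal. Appl. 445 (2017), 803--818.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the Gau\ss{} map of the determinant manifold}, Ann. Henri Poincar\'e 16 (2015), 347--364.

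\bibitem{HKMP} M.~Hofmann, J.~B.~Kennedy, D.~Mugnolo and M.~Pl\"umer, \emph{On Pleijel's nodal domain theorem for quantum graphs}, Ann. Henri Poincar\'e 22 (2021); arXiv:2012.05808.

\bibitem{KS} T.~Kottos and U.~Smilansky, \emph{Periodic orbit theory and spectral statistics for quantum graphs}, Ann. Physics 274 (1999), 76--124.

\bibitem{Ku19} P.~Kurasov, \emph{On the ground state for quantum graphs}, Lett. Math. Phys. 109 (2019), 2491--2512.

\bibitem{Ku21} P.~Kurasov, \emph{Always detectable eigenfunctions on metric graphs}, Acta Phys. Polon. A 140 (2021), 510; arXiv:2112.04233.

\bibitem{Le} H.~W.~Lenstra, Jr., \emph{Finding small degree factors of lacunary polynomials}, in: Number Theory in Progress, Vol.~1, de Gruyter, 1999, 267--276.

\bibitem{Ma} H.~B.~Mann, \emph{On linear relations between roots of unity}, Mathematika 12 (1965), 107--117.

\bibitem{Pl} \AA.~Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. 9 (1956), 543--550.

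\bibitem{PT} M.~Pl\"umer and M.~T\"aufer, \emph{On fully supported eigenfunctions of quantum graphs}, Lett. Math. Phys. 111 (2021); arXiv:2106.10096.

\end{thebibliography}

\end{document}
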